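\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Generic families of stationary discs]{Generic families of stationary discs and holomorphic extension of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\subset\C^n$ be smooth and strongly convex. We show that a smooth family of stationary discs tests holomorphic extension of continuous functions on $\partial D$ if its boundary circles connect $\partial D$ outside a set of zero $(2n-3)$-dimensional measure and one of its discs is nondegenerate. Consequently, a generic closed family with at least $2n-1$ parameters is a testing family if and only if its circles cover $\partial D$. With $2n-2$ parameters, the least possible number, three generic families of nonzero degree suffice in every dimension, while two may fail.
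\newline
MSC: 32V10, 32V25, 32D15, 32F45
\end{abstract}
\maketitle

\section{Testing families of stationary discs}

A family of analytic discs attached to $\partial D$, $D\subset\C^n$, is a \emph{testing family} if every $f\in C(\partial D)$ which extends holomorphically along its discs has a continuous extension to $\bar D$, holomorphic in $D$. The complex lines form such a family (Stout \cite{S77}), and so do those which meet a subdomain (Agranovsky and Semenov \cite{AS}). The boundary circles of a testing family must be dense in $\partial D$, so a compact smooth family needs at least $2n-2$ real parameters. Particular families of this size were found by Globevnik \cite{G87} and Tumanov \cite{T97}. In the ball, the lines through $n+1$ affinely independent interior points suffice; see Globevnik \cite{G12b} and Baracco \cite{B13}. For lines in other domains we refer to \cite{Di}, \cite{La}. In a strongly convex domain, Baracco, Tumanov and Zampieri \cite{BTZ} use the stationary discs tangent to a suitably convex inner hypersurface, which depend on $4n-5$ parameters.

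For real analytic functions and domains there are results on families of no special shape, due to Agranovsky \cite{A07} and Baracco \cite{B09}. The second of these papers is our starting point. It gives a condition on a single stationary disc, and draws from it the principle that families with $2n-2$ parameters should generically be enough. For continuous functions no condition on a single disc can suffice. We supply here the missing global condition, and use it to determine which generic closed families with $2n-1$ or more parameters are testing families. We also prove a form of the principle for $2n-2$ parameters.

Throughout, $n\ge2$ and $D=\{\rho<0\}$ is bounded and strongly convex, with $C^\infty$ boundary. We put
$$
k=2n-2,\qquad m=2n-1,\qquad X=\PP T^*\C^n=\C^n\times\PP^{n-1}.
$$
We identify $\partial D$ with $N=\{(z,[\partial\rho(z)]):z\in\partial D\}$, which is a maximally totally real submanifold of $X$, of dimension $m$.

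\begin{Def}
A smooth embedding $a:\bar\Delta\to\bar D$, holomorphic in the unit disc $\Delta$ and with $a(\partial\Delta)\subset\partial D$, is \emph{stationary} if $\tau p(\tau)\partial\rho(a(\tau))$ extends from $\partial\Delta$ to a holomorphic map $\tilde a$, for some smooth $p>0$. One can normalize $\tilde a\cdot a'=1$. We write $A=a(\bar\Delta)$ and call $\partial A$ its \emph{circle}. The \emph{lift} $A^*$ is the image of $a^*=(a,[\tilde a]):\bar\Delta\to X$.
\end{Def}

We use the following facts from Lempert's theory; see \cite{L81}, \cite{CHL} and \cite[\S2]{BTZ}.
\begin{itemize}
\item[(L1)] The stationary discs form a connected manifold $\G$ of dimension $2k$. Locally on $\G$, the maps $a,\tilde a\in C^\infty(\bar\Delta)$ can be chosen to vary smoothly. The interiors of the lifts are the fibers of a smooth disc bundle $D\times\PP^{n-1}\to\G$.
\item[(L2)] Two distinct points of $\bar D$ lie on exactly one stationary disc.
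\item[(L3)] The discs through $z\in D$, with $z$ removed, are the fibers of a smooth fibration $\bar D\setminus\{z\}\to\PP^{n-1}$. We call this family a \emph{pencil}.
\end{itemize}

Let $\nu$ be the normal bundle of $A^*$ in $X$, and let $\nu^\R=TN/T\partial A$ be its real form along the circle. A tangent vector to $\G$ at $A$ is a holomorphic section of $\nu$. In a suitable frame (Proposition~\ref{normal}),
\begin{equation}\label{frame}
\nu^\R_\tau=\tau^{1/2}\R^k,\qquad T_A\G=\{c+\bar c\tau:\ c\in\C^k\}.
\end{equation}
If $\tau=(1+it)/(1-it)$, these sections become, up to a common scalar factor,
\begin{equation}\label{affine}
\alpha+t\beta,\qquad \alpha,\beta\in\R^k .
\end{equation}
Up to a change of basis in $\R^k$, the coordinates $(\alpha,\beta)$ are determined by the three spaces of sections which vanish at $t=0,1,\infty$. They can therefore be chosen locally smooth in $A$. It also follows from \eqref{affine} that the discs through $x\in\partial D$ form a submanifold $\G_x$ of codimension $k$, on which the direction of the circle at $x$ is a local coordinate.

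A \emph{family} is a smooth map $\gamma:S\to\G$, $s\mapsto A_s$. The manifold $S$ has no boundary, but may be noncompact or disconnected. The family is \emph{closed} if $S$ is compact. We set $P_s=d\gamma(T_sS)$.

\begin{Def}
A point of $A_s^*$ is \emph{regular for $s$} if the values of the sections of $P_s$ span the fiber of $\nu$ there, over $\C$. A \emph{regular arc} is an open arc of some $\partial A_s$ whose points are regular for $s$. Two points of $\partial D$ lie in the same \emph{orbit} if they coincide or are joined by a finite chain of regular arcs.
\end{Def}

On the boundary, regularity means that the circles of the family sweep out $\partial D$ submersively. Let $Q\subset P_s$ be a $k$-dimensional subspace whose values fill $\nu^\R$ along an arc. Then $e(x)\mapsto e(x')$, $e\in Q$, is an isomorphism $\nu^\R_x\to\nu^\R_{x'}$, which we call a \emph{transport}. A $k$-parameter subfamily tangent to $Q$ locally foliates $\partial D$, and the transport is induced by the flow along its arcs.

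Our orbits are thus the orbits of a collection of local vector fields. By the theorem of Sussmann and Stefan \cite{Su}, \cite{St}, they are connected immersed submanifolds, and a smooth curve contained in an orbit is tangent to it. Moreover, their tangent spaces form the smallest distribution which contains the fields and is invariant under their flows.

A disc $A$ may carry several transports, coming from one or more parameters $s\in\gamma^{-1}(A)$. If we leave $x\in\partial A$ with one of them and return along the same arc with another, we obtain an automorphism of $\nu_x^\R$, called a \emph{holonomy}.

\begin{Def}\label{nondeg}
A disc $A$ of the family is \emph{nondegenerate} if
\begin{itemize}
\item[(i)] every point of $A^*$ is regular for some $s\in\gamma^{-1}(A)$;
\item[(ii)] at some $x\in\partial A$, every nonzero closed convex cone in $(\nu^\R_x)^*$ which is invariant under the holonomies contains a line.
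\end{itemize}
\end{Def}

Condition (i) is the hypothesis of \cite{B09}, imposed up to the boundary. Condition (ii) will be seen to hold automatically or generically in the cases we need. We write $\HH^j$ for Hausdorff measure.

\begin{Thm}\label{main}
Suppose that a family of stationary discs has an orbit $O$ with $\HH^{2n-3}(\partial D\setminus O)=0$, and that $O$ contains the circle of one nondegenerate disc. Then it is a testing family.
\end{Thm}

Section~\ref{s2} contains the proof. In the principal application, \emph{generic} means belonging to a suitable residual subset of $C^\infty(S,\G)$. The \emph{degree} of a closed oriented $(2n-2)$-parameter family is the degree of the natural map from the total space of its circles to $\partial D$.

\begin{Thm}\label{generic}
Let $S$ be a closed manifold of dimension $d$. The following holds for a generic family $\gamma:S\to\G$.
\begin{itemize}
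\item[(i)] If $d\ge2n-1$, then $\gamma$ is a testing family if and only if its circles cover $\partial D$.
\item[(ii)] If $d=2n-2$, then $\gamma$ is a testing family provided that it is not injective and that each point of $\partial D$ lies on $\partial A_s$ for at least three values of $s$. Both conditions hold if $S$ has three oriented components of nonzero degree.
\end{itemize}
\end{Thm}

We first give a criterion for nondegeneracy. Call a parameter $s$ \emph{regular} if all points of $A^*_s$ are regular for $s$.

\begin{Lem}\label{single}
If $s$ is regular, then $A_s$ is nondegenerate and its circle lies in an open orbit.
\end{Lem}

\begin{proof}
Fix $x\in\partial A_s$ and write $P_s=P^0\oplus Q$, where $P^0$ consists of the sections vanishing at $x$. For $e_0\in P^0$ and $x'$ near $x$, let $u(e_0,x')\in\nu^\R_x$ be the transport of $e_0(x')$ by $Q$. We claim that these vectors span $\nu_x^\R$.

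Suppose that $\xi$ annihilates them. Let $\xi(\tau)$ be its transport by $Q$, and put $\eta(e)=\xi(e(x))$. On an arc we have
\begin{equation}\label{parallel}
\xi(\tau)\cdot e(\tau)=\eta(e)\qquad\text{for all }e\in P_s.
\end{equation}
Thus $\eta$ is a combination of the rows of the matrix of evaluation at $\tau$. This matrix is holomorphic and has rank $k$ on $\bar\Delta$. By the identity theorem for minors, $\xi(\tau)$ extends holomorphically to $\bar\Delta$ and \eqref{parallel} persists. Since $\eta$ is real, \eqref{frame} gives $\tau\xi=\bar\xi$ on $\partial\Delta$. Hence $\xi=0$, which proves the claim.

Now let $\xi\neq0$, and choose $u=u(e_0,x')$ with $\xi(u)\ne0$. Let $\ell\ne0$ be a small linear form with $\ell(u)=0$. The spaces $\{e+\ell(e(x))e_0:e\in Q\}$ and $Q$ define the holonomy $w\mapsto w+\ell(w)u$. Its powers send $\xi$ to $\xi+j\xi(u)\ell$, $j\in\mathbb Z$. So a closed invariant cone containing $\xi$ contains $\R\ell$, and $A_s$ is nondegenerate.

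Finally, the parameters near $s$ whose circles pass through $x$ form a manifold, whose tangent space is mapped onto $P^0$. These circles lie in the orbit of $x$. Hence $e_0(x')$, and with it $u(e_0,x')$, is tangent to that orbit. By the claim, the orbit is open.
\end{proof}

A closed set of zero $\HH^{2n-3}$ measure does not disconnect $\partial D$. So the first hypothesis of Theorem~\ref{main} holds as soon as the open orbits cover $\partial D$ up to a set of zero $\HH^{2n-3}$ measure. This includes sets of dimension at most $m-3$.

\begin{proof}[Proof of Theorem~\ref{generic}]
We use the multijet transversality theorem with parameters (see \cite[Ch.~II]{GG}) in the following form. Impose conditions of codimension $c$ on the jets of $\gamma$ at $l$ distinct points and on an auxiliary point of a manifold $Y$. For generic $\gamma$, the solutions lie in countably many manifolds of dimension at most $ld+\dim Y-c$. Countably many such systems may be treated at once.

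(i): If the circles do not cover $\partial D$, they miss an open set. A nonconstant real continuous function supported there extends along all the discs, but not to $D$. Suppose now that they cover $\partial D$.

\emph{A point of a regular arc lies on the circle of a regular parameter.} By \eqref{affine}, $d\gamma(s)$ is a $k\times d$ matrix $M+tM'$. The parameter $s$ is regular if two of its $k\times k$ minors, viewed as binary forms of degree $k$, have nonzero resultant. This happens, for instance, if the first $k+1$ columns are $\epsilon_j+t\epsilon_{j-1}$, where $\epsilon_1,\dots,\epsilon_k$ is a basis and $\epsilon_0=\epsilon_{k+1}=0$. Hence nonregularity imposes a nontrivial polynomial equation on $d\gamma(s)$.

Fix a countable atlas of $S$. A \emph{slice} is obtained by giving rational values to $d-k$ of the coordinates in a chart. Consider a point $x\in\partial D$ and $m+1$ distinct nonregular parameters, on prescribed slices, whose circles contain $x$. This gives $(m+1)(d+1)$ conditions on $(m+1)d+m$ variables, so generically there is no solution. But if $x$ is regular for $s$, then $\gamma^{-1}(\G_x)$ is, near $s$, a manifold of dimension $d-k\geq1$. It has infinitely many points on slices, so it contains a regular parameter.

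\emph{The points on no regular arc form a set of dimension at most $m-3$.} Locally, the relation $x\in\partial A$ is given by an $\R^k$-valued equation $w(A,x)=0$ which is submersive in each variable separately. The point $x$ is regular for $s$ exactly when $s$ is a regular zero of $w_x=w(\gamma(\cdot),x)$.

At a zero of corank one, we can eliminate $k-1$ equations. There remains one function of $q=d-k+1\ge2$ variables, with a critical zero. The existence of such a zero has codimension $k+q=d+1$. Its cokernel defines, through $\partial_xw$, a line in $T^*_x\partial D$. Each of the following events has codimension at least $ld+3$, where $l$ is the number of zeros involved:
\begin{itemize}
\item a zero of corank at least two;
\item a zero of corank one whose Hessian has a kernel of dimension at least two, or a kernel of dimension one on which the cubic term vanishes;
\item two zeros of corank one which define the same line;
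\item three singular zeros.
\end{itemize}
Generically, then, they occur only for $x$ in a set of dimension at most $m-3$.

Take $x$ outside this set, and suppose that $w_x$ has no regular zero. Indefinite Morse zeros, and zeros of type $y_1^3\pm y_2^2\pm\dots\pm y_q^2$, are limits of regular zeros. So $w_x$ has at most two zeros, and they are definite. Near $x$, the circles with parameters close to the $i$-th zero fill a half-space $\{h_i\ge0\}$, where $dh_i(x)$ spans the corresponding line. The other circles stay away from $x$, because $S$ is compact. Since the $dh_i(x)$ are independent, some points near $x$ are not covered, a contradiction.

Lemma~\ref{single} and Theorem~\ref{main} now give (i).

(ii): Here $d=k$. Generically $\gamma$ has no triple point, and its double points form a set of dimension zero. The points of $\partial D$ which are nonregular for three distinct parameters form a set of dimension at most $3k+m-3(k+1)=m-3$. By hypothesis, all other points lie on regular arcs.

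\emph{Every regular arc lies in an open orbit.} Use countably many local parametrizations of the circles. Consider a regular arc of $\partial A_s$, distinct points $x_1,\dots,x_{2k}$ on it with prescribed rational coordinates, and a nonzero covector $\xi$ conormal to the arc and invariant under its transport. Consider also distinct parameters $s_1,\dots,s_{2k}$, different from $s$, with $x_i\in\partial A_{s_i}$. Require, for each $i$, that either $x_i$ is not regular for $s_i$, or $\xi$ annihilates the direction of $\partial A_{s_i}$ at $x_i$. These are $2k(k+1)$ conditions on the $k+(k-1)+2k^2$ variables $(s,[\xi],s_1,\dots,s_{2k})$. Generically there is no solution.

A regular arc in a nonopen orbit would give a solution. Indeed, take $\xi$ conormal to the orbit. Since there are no triple points, each $x_i$ lies on a disc $A_{s_i}\neq A_s$, and the $s_i$ are distinct by (L2). If $x_i$ is regular for $s_i$, then $\partial A_{s_i}$ is tangent to the orbit at $x_i$.

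\emph{Every double point $A=A_{s_1}=A_{s_2}$ is nondegenerate.} It is enough to prove this outside a proper algebraic set of pairs of differentials, because the double points generically avoid such a set. We may thus assume that
$$
P_{s_j}=\{(1+tL_j)\alpha:\alpha\in\R^k\},\qquad j=1,2,
$$
where $L_1$ and $L_2$ have no common eigenvalue. This gives Definition~\ref{nondeg}(i). Put $\delta=L_2-L_1$. The holonomies $R(t)=(1+tL_1)^{-1}(1+tL_2)$ satisfy
$$
\log R(t)=t\delta-t^2\delta'+O(t^3),\qquad \delta'=L_1\delta+\tfrac12\delta^2 .
$$
So the Lie algebra of the closed group they generate contains $\delta$ and $\delta'$. That these two matrices generate $\mathfrak{gl}_k(\R)$ is a Zariski open condition. It holds for $\delta=\operatorname{diag}(1,2,\dots,2^{k-1})$ if $L_1$ is chosen so that $\delta'$ has no zero entry. Under this condition the group is transitive on nonzero covectors, which gives Definition~\ref{nondeg}(ii).

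The circle of a double point is covered by regular arcs, so Theorem~\ref{main} applies.

For the last assertion, note that the circles of a component of nonzero degree cover $\partial D$. By (L1), $\G$ is homotopy equivalent to $\PP^{n-1}$, and a pencil generates $H_k(\G;\mathbb Z)$. The degree is a homomorphism on this group, equal to $\pm1$ on a pencil by (L3). By (L2) and (L3), two distinct pencils meet transversally in one disc. Hence components of degrees $d_1,d_2\neq0$ have intersection number $\pm d_1d_2$, and they share a disc.
\end{proof}

Theorem~\ref{main} can also be checked directly on given families. The second statement below shows that the theorem of \cite{G12b}, \cite{B13} does not depend on the lines being concurrent.

\begin{Thm}\label{explicit}
The following are testing families.
\begin{itemize}
\item[(i)] Any nonempty closed family all of whose parameters are regular.
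\item[(ii)] In the ball $\B^n$, any family sufficiently $C^1$-close to the union of $n+1$ pencils with affinely independent vertices.
\end{itemize}
\end{Thm}

\begin{proof}
(i): The union of the circles is open and closed in $\partial D$. Apply Lemma~\ref{single} and Theorem~\ref{main}.

(ii): Move one vertex to $0$ by an automorphism. Along its circle $e^{i\theta}z$, the transport is rotation and $\nu^\R_z\simeq z^\perp$. Let $b$ be another vertex, with component $b^\perp$ in $z^\perp$. The direction at $e^{i\theta}z$ of the circle of the pencil of $b$, transported to $z$, is
$$
\frac{-i\,b^\perp}{e^{i\theta}-\langle b,z\rangle}.
$$
As $\theta$ and $b$ vary, these vectors span $z^\perp$ over $\R$. By compactness this persists under $C^1$-small perturbations, so all orbits are open.

We may assume that a second vertex is $(\mu,0,\dots,0)$. Along the first axis, the sections tangent to its pencil are $(c(\tau-\mu),\bar c(1-\bar\mu\tau))$, $c\in\C^{n-1}$. Their only nonregular point is $\tau=\mu$, while for the pencil of $0$ it is $\tau=0$. The holonomies at $\tau=1$ include multiplication of $\C^{n-1}$ by $(\tau-\mu)/(\tau(1-\mu))$, which for a general $\tau\in\partial\Delta$ has no real eigenvalue. The transversal double point and these properties persist under perturbation. By the Perron--Frobenius theorem, a nonzero invariant closed convex cone without lines would contain an eigenvector. So the double point is nondegenerate.
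\end{proof}

\begin{Rem}
The numbers in Theorem~\ref{generic} cannot be lowered. The circles of any $C^1$-small perturbation of a pencil fiber $\partial D$, and any function of the parameter extends along its discs. So (i) fails for $d=2n-2$.

Next, perturb two pencils in $\B^2$. They still share a disc, which we may take to be $\{z_2=0\}$. Every other circle of the two families links its circle, so on it $z_2=c(\tau-\tau_0)$ with $|\tau_0|<1$. Hence the function $z_2^2/\bar z_2$ (see \cite{G12a}) extends along all the discs. Thus ``three'' cannot be replaced by ``two'' in (ii).
\end{Rem}

\begin{Rem}
In Theorem~\ref{main}, zero measure cannot be replaced by finite measure. The lines which cross $\{z_n=0\}$ inside $\B^n$ form an open family. All its parameters are regular, and one orbit is the complement of a $(2n-3)$-sphere. Yet $z_n^2/\bar z_n$ extends along all these lines.

Nor can the nondegenerate disc be omitted. In $\B^2$, take the lines parallel to one of two vectors $b_1,b_2$ which are neither parallel nor orthogonal. Their circles are trajectories of two circle groups, which generate a group containing $SU(2)$. So there is only one orbit. But $\bar z_1\langle z,b_1\rangle\langle z,b_2\rangle$ extends along these lines. This function is due to Kytmanov and Myslivets; see \cite[\S2]{G12a}.
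\end{Rem}

\begin{Rem}
For $d=2n-2$ our conditions are only sufficient. In particular, we do not decide which embedded families of that dimension are testing families.
\end{Rem}

\section{Proof of Theorem~\ref{main}}\label{s2}

As in \cite{BTZ} and \cite{B09}, we regard $f$ as a function on $N$ and extend it to $D\times\PP^{n-1}$. In \cite{B09}, real analyticity provides an extension to a neighborhood of $N$, and analytic continuation then leads from one disc to all the others. Here the orbit provides an extension to a wedge, whose direction we do not control. We shall push the discs into this wedge and carry out the continuation there. We begin with the frame \eqref{frame}.

\begin{Pro}\label{normal}
Along a lift there is a splitting $TX=TA^*\oplus\nu$ which induces $TN=T\partial A\oplus\nu^\R$, and there is a frame of $\nu$ in which \eqref{frame} holds. Both are holomorphic in $\Delta$ and smooth on $\bar\Delta$.
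\end{Pro}

\begin{proof}
Since $\tilde a\cdot a'=1$, the contact hyperplane $H=\{\tilde a\cdot dz=0\}\subset TX$ is a complement to $TA^*$. On the circle, $H\cap TN$ corresponds to the complex tangent space of $\partial D$. This gives the splitting, with $\nu\simeq H$.

By Birkhoff factorization (see \cite{Oh}), there is a frame in which $\nu^\R=\bigoplus_{j=1}^k\tau^{\kappa_j/2}\R$, with integers $\kappa_j$. If $\kappa_j\le0$, the $j$-th component of a holomorphic section with boundary values in $\nu^\R$ is a real constant. But by (L1), evaluation at $0$ maps $T_A\G$ isomorphically onto $\nu_0$. Hence all $\kappa_j\ge1$.

The form $\omega=\sum d\zeta_j\wedge dz_j$, taken at $(a,\tilde a)$, induces a holomorphic symplectic form on $H$. On $\nu^\R$ it equals $\tau p\,\bar\partial\partial\rho$, which has values in $i\tau\R$. So the volume form $\omega^{n-1}$ has values in $(i\tau)^{n-1}\R$ there, and $\sum\kappa_j=2n-2$. Therefore all $\kappa_j=1$. The holomorphic sections with boundary values in $\tau^{1/2}\R^k$ are the $c+\bar c\tau$, and by dimension they all belong to $T_A\G$.
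\end{proof}

Let $\WF\subset T^*N\setminus0$ be the hypo-analytic wave front set of $f$, in the sense of Baouendi, Chang and Treves \cite{BCT}. It is closed and conic. Let $J$ be the complex structure of $X$. We say that a wedge with edge $N$ has the direction $u\in T_xN$ if $Ju$ points into it. By definition, $\xi\notin\WF_x$ if, near $x$, $f$ is a finite sum of boundary values of holomorphic functions from wedges with directions on which $\xi<0$. We need two results of \cite{BCT}, in the form recalled in \cite[\S2]{EG}.

\begin{itemize}
\item[(W1)] Suppose that all $\xi\in\WF_x$ are nonnegative on an acute open convex cone. Then, near $x$, $f$ is the boundary value of a function holomorphic in a wedge which has all the directions of any given strictly smaller cone.
\item[(W2)] Take holomorphic coordinates with $x=0$ and $T_0N=\R^m$. Let $\chi$ be a cutoff function equal to $1$ near $0$, and let $\kappa$ be larger than a constant which depends only on $N$ and the chart. Write $z^2=\sum z_j^2$ and $\langle\zeta\rangle=(\zeta^2)^{1/2}$. If
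$$
\int_Ne^{-i\zeta\cdot z-\kappa\langle\zeta\rangle(z'-z)^2}\chi f\,dz_1\wedge\dots\wedge dz_m=O(e^{-\delta|\zeta|})
$$
for some $\delta>0$, uniformly for $z'$ near $0$ and $\zeta$ in a complex conic neighborhood of $\xi$, then $\xi\notin\WF_0$.
\end{itemize}
The extension in (W1) is unique. Since $f$ is continuous, it is continuous up to the edge in smaller wedges \cite[Ch.~VII]{BER}.

Part (i) of the next lemma is contained in \cite[Theorem 1.1]{EG}. Part (ii) is a boundary form of the propagation theorems of Hanges--Treves \cite{HT}, Tr\'epreau \cite{Tr} and Tumanov \cite{T94}; compare also \cite{T95}. We give a direct proof of both parts.

\begin{Lem}\label{prop}
Let $\Phi(s,t)$ be a smooth map into $X$, defined for $s$ in a ball of $\R^k$ and $|t|<r_0$, $\im t\ge0$. Suppose that $\Phi$ is holomorphic in $t$ and restricts, for real $t$, to a chart of $N$. Suppose that $f\circ\Phi$ has a continuous extension which is holomorphic in $t$. Let $(\eta,\sigma)$ be the coordinates dual to $(s,t)$. Then, in this chart,
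\begin{itemize}
\item[(i)] $\sigma\ge0$ on $\WF$;
\item[(ii)] $\WF\cap\{\sigma=0\}$ is invariant under translations in $t$.
\end{itemize}
\end{Lem}

\begin{proof}
We work near an arbitrary point, taken as the origin, in holomorphic coordinates with $\Phi(0)=0$ and $(\partial_s\Phi,\partial_t\Phi)(0)=\mathrm{id}$. Fix a unit covector $\xi=(\eta,\sigma)$. Put $g(t)=\Phi(0,t)$ and $B(t)=(\partial_s\Phi,\partial_t\Phi)(0,t)$, and define
$$
\psi_t(z)=-i\,\xi B(t)^{-1}(z-g(t))-\kappa(z-g(t))^2 .
$$
This polynomial depends holomorphically on $t$. For any quadratic polynomial $\psi$ and $\lambda\geq1$, set
$$
T_\lambda(\psi)=\int_Ne^{\lambda\psi}\chi f\,dz_1\wedge\dots\wedge dz_m .
$$
Call $\psi$ \emph{negligible} if $T_\lambda=O(e^{-\delta\lambda})$ uniformly on a neighborhood of $\psi$, for some $\delta>0$. By (W2), if $\psi_0$ is negligible then $\xi\notin\WF_0$.

Write $x=(s,t')\in\R^m$. Let $\chi$ be supported in $|x|<r$ and equal to $1$ for $|x|\le r/2$. Let $0\le\beta\le1$ be smooth, supported in $|x|<r/2$ and equal to $1$ for $|x|\le r/4$. By Cauchy's theorem in $t'$, for fixed $s$, we may compute $T_\lambda$ on any of the contours
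$$
N_y=\{\Phi(s,t'+iy\beta(x)):|x|\le r\},\qquad y\ge0\text{ small}.
$$
For $\kappa$ large, $r$ small and then $r'$ small, we have
\begin{equation}\label{good}
\re\psi_t(z)\le-c|z-g(t)|^2\qquad\text{for }z\in N_{\im t},\ |t|\le r',
\end{equation}
with $c>0$. Indeed, where $\beta=1$ we have $z-g(t)=B(t)u+O(|u|^2)$, with the real vector $u=x-(0,\re t)$. Hence $\re\psi_t\le(C-\kappa/2)|u|^2$, with $C$ independent of $\kappa$. For $t=0$ this holds on all of $|x|\le r$. The estimate on $r/4\le|x|\le r$ then follows by continuity in $t$.

The difference $\psi_0-\psi_{iy}$ is affine. Its linear part is $O(y)$, and its value at $g(iy)$ is $\sigma y+O(y^2)$. So every $\psi$ whose coefficients are within $y^2$ of those of $\psi_0$ can be written as
\begin{equation}\label{split}
\psi=\psi_{iy}+\ell\cdot(z-g(iy))+\sigma y+R,\qquad |\ell|\le Cy,\quad\|R\|\le Cy^2 .
\end{equation}
By \eqref{good}, $\re\psi\le\sigma y+Cy^2$ on $N_y$. If $\sigma<0$, a small $y>0$ shows that $\psi_0$ is negligible. This proves (i).

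Now let $\sigma=0$, and suppose that $(0,t_1;\xi)\notin\WF$ for some real $t_1$ with $|t_1|<r'$. Then $\psi_{t_1}$ is negligible. Indeed, by \eqref{good} only a small neighborhood of $g(t_1)$ matters. There $f$ is a sum of boundary values from wedges with directions on which $\xi<0$. Shifting the contour of each term slightly into its wedge near $g(t_1)$ makes $\re\psi_{t_1}$ strictly negative on the whole contour. The finite order of the boundary values costs only a power of $\lambda$.

With $\ell$ and $R$ as in \eqref{split}, consider
$$
G(t)=T_\lambda\big(\psi_t+\ell\cdot(z-g(t))+R\big).
$$
This function is holomorphic in the upper half-disc of radius $r'$ and continuous on its closure, and $G(iy)=T_\lambda(\psi)$. By \eqref{good}, $|G|\le Ce^{Cy^2\lambda}$ everywhere. On a real interval about $t_1$ we have $|G|\le Ce^{-\delta\lambda}$. Neither this interval nor $\delta$ depends on $y$, if $y$ is small. The harmonic measure of the interval at $iy$ is at least $c'y$, with $c'>0$. By the two constants theorem,
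$$
|T_\lambda(\psi)|\le C\exp\big(\lambda(Cy^2-c'\delta y)\big).
$$
Fixing a small $y>0$, we see that $\psi_0$ is negligible. Thus the open set of those $t$ for which $(0,t;\xi)\notin\WF$ is also closed. This proves (ii).
\end{proof}

From now on, $f\in C(\partial D)$ extends holomorphically along the discs of the family, and $A_o$ is the nondegenerate disc with circle in $O$. The orbit $O$ has full measure, so it is open. By the maximum principle, the extensions of $f$ depend continuously on the parameter. Hence Lemma~\ref{prop} applies to every $k$-parameter subfamily which defines a transport. We write $v=\partial_\theta\,a^*(e^{i\theta})$ for the tangent vector of a circle.

\medskip\noindent
\emph{Step 1. Extension to a wedge along $O$.} Let $\Lambda_x$ be the set of covectors which occur in a relation
$$
\xi_1+\dots+\xi_l=0,\qquad\xi_i\in\WF_x .
$$
If $v$ is tangent to a regular arc at $x$, then $\xi_i(v)\ge0$ by Lemma~\ref{prop}(i), and so all $\xi_i(v)=0$. By Lemma~\ref{prop}(ii), the corresponding flow takes this relation to another one. The distribution $\Lambda^\perp$ therefore contains the fields which define the orbits and is invariant under their flows. It follows that $\Lambda_x^\perp=T_xN$ for $x\in O$, that is, $\Lambda_x=\emptyset$. Thus $0$ is not in the convex hull of the unit covectors of $\WF_x$, and there is a vector $u_0$ on which all of them are positive.

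For $x\in O$, let $\Gamma_x$ be the set of $u\in T_xN$ such that $\xi(u)>0$ for all $\xi\in\WF_x$ and $Ju$ points strictly into $D\times\PP^{n-1}$. This is a convex cone which does not contain $0$. It is nonempty, since it contains $v+\epsilon u_0$ for small $\epsilon>0$. The union $\Gamma$ of these cones is open in $TN$.

Fix a Riemannian metric on $X$ and put $E(x,u)=\exp_x(Ju)$. This map identifies a neighborhood of the zero section of $TN$ with a neighborhood of $N$. Given an open set $L\subset\subset\Gamma$, there is $\epsilon_0>0$ such that $f$ has a holomorphic extension $F$ to
\begin{equation}\label{wedge}
W=\{E(x,\epsilon u):(x,u)\in L,\ 0<\epsilon<\epsilon_0\},
\end{equation}
continuous up to the edge. Indeed, (W1) gives extensions over finitely many open sets which cover the projection of $\bar L$. On an overlap they agree near the edge, by uniqueness. They then agree everywhere, by continuation along the rays $\epsilon\mapsto E(x,\epsilon u)$.

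\medskip\noindent
\emph{Step 2. The tangent vectors of $\partial A_o$ belong to $\Gamma$.} For $x\in\partial A_o$, put
$$
C_x=\{\xi\in\WF_x:\xi(v)=0\}\subset(\nu^\R_x)^* .
$$
By Step 1, the convex hull of $C_x\cup\{0\}$ is a closed cone without lines. By Lemma~\ref{prop}(ii), it is invariant under the holonomies. So $C_x$ is empty at the point given by Definition~\ref{nondeg}(ii). The circle is covered by regular arcs, and Lemma~\ref{prop}(ii) now shows that $C_x$ is empty for all $x\in\partial A_o$. Together with Lemma~\ref{prop}(i), this gives $v\in\Gamma$ along $\partial A_o$.

\medskip\noindent
\emph{Step 3. Extension around the interior of $A_o^*$.} Let $L\subset\subset\Gamma$ be any open set which contains the tangent vectors of $\partial A_o$. Since $Jv$ is the inward radial derivative of a lift, there is $r<1$ such that $a^*(\{r\le|\tau|<1\})\subset W$ for all discs close to $A_o$. If such a disc belongs to the family, then $F\circ a^*$ agrees on this annulus with the extension of $f$ along the disc, because their boundary values coincide.

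Fix $r_1\in(r,1)$. Take holomorphic coordinates $(\tau,w)\in\C\times\C^k$ near $a_o^*(\{|\tau|\le r_1\})$ in which $a_o^*(\tau)=(\tau,0)$. For $|\tau|$ near $r_1$ and $|w|\le\delta$, write
$$
F=\sum_{j\ge0}F_j(\tau,w),
$$
where $F_j$ is a homogeneous polynomial of degree $j$ in $w$. We show by induction that the coefficients of $F_j$ extend holomorphically to $|\tau|<r_1$.

Let $s\in\gamma^{-1}(A_o)$ and $e\in P_s$. The family contains a curve of discs whose lifts are graphs $w=w_\epsilon(\tau)=\epsilon e(\tau)+O(\epsilon^2)$ over $|\tau|\le r_1$. By the inductive hypothesis, the function
$$
\epsilon^{-j}\Big(F(\tau,w_\epsilon(\tau))-\sum_{i<j}F_i(\tau,w_\epsilon(\tau))\Big)
$$
extends holomorphically from $|\tau|=r_1$. So does its uniform limit $F_j(\tau,e(\tau))$. Given $\tau_0$, choose $s$ for which it is regular, and choose $e_1,\dots,e_k\in P_s$ which form a basis of $\nu_{\tau_0}$. Then the coefficients of the polynomial
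$$
\R^k\ni y\mapsto F_j\Big(\tau,\sum y_ie_i(\tau)\Big)
$$
extend holomorphically. By Cramer's rule, the coefficients of $F_j$ extend meromorphically, with no pole at $\tau_0$. Since $\tau_0$ is arbitrary, the induction is complete.

By the maximum principle, the Cauchy estimates for the $F_j$ on $|\tau|=r_1$ hold inside as well. So the series converges for $|\tau|\le r_1$, $|w|<\delta$. We have proved that
\begin{equation}\label{seed}
F\text{ continues holomorphically to a neighborhood of }a_o^*(\Delta).
\end{equation}

\medskip\noindent
\emph{Step 4. Extension along every stationary disc.} Let $K=\partial D\setminus O$, so that $\HH^{k-1}(K)=0$. By \eqref{frame}, the total space of all circles maps submersively to $\partial D$, with fibers of dimension $k$. Hence the discs which meet $K$ form a closed subset of $\G$ of zero $\HH^{2k-1}$ measure. Its complement is dense and connected. Let $A_1$ be a disc of this complement, and join $A_o$ to $A_1$ by a smooth path $A_h$, $0\le h\le1$, of discs with circles in $O$.

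Write $\hat a_h=(a_h,\tilde a_h)$, and let $\pi:\C^n\times(\C^n\setminus0)\to X$ be the projection. For a holomorphic map $e\in C^\infty(\bar\Delta,\C^{2n})$, define a field $u_h[e]\in TN$ along $\partial A_h$ by
$$
d\pi_{\hat a_h}(e)\equiv Ju_h[e]\pmod{TN}.
$$
Every smooth field is obtained in this way. Indeed, by Proposition~\ref{normal}, $TX$ is a sum of trivial line bundles in which $TN$ is $i\tau\R\oplus\tau^{1/2}\R^k$. For holomorphic $g$, the boundary values of $\im(g/i\tau)$, or of $\im(\tau^{-1/2}g)$, can be prescribed arbitrarily, by Fourier series. Moreover, a holomorphic section of $TX$ along the lift is the image of a unique holomorphic $e=(e',e'')$ with $e''\cdot a_h'=0$.

The open set $\Gamma$ has nonempty convex fibers, so it has a smooth section along each circle. Thus for each $h$ there is $e$ such that $v_h+u_h[e]\in\Gamma$ on $\partial A_h$. This condition is convex in $e$ and open in $h$, and by Step 2 it holds for $h=0$, $e=0$. A partition of unity in $h$ gives a continuous choice $e_h$ with $e_0=0$.

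Choose $L\subset\subset\Gamma$ containing all the vectors $v_h+u_h[e_h]$, and let $W$ and $F$ be as in \eqref{wedge}. Put
$$
b_{h,\epsilon}(\tau)=\hat a_h((1-\epsilon)\tau)+\epsilon e_h(\tau).
$$
Uniformly for $|\tau|=1$ and $0\le h\le1$, we have
$$
\pi b_{h,\epsilon}(\tau)=E\big(a_h^*(\tau)+O(\epsilon),\ \epsilon(v_h+u_h[e_h])+O(\epsilon^2)\big).
$$
These points lie in $W$ when $\epsilon>0$ is small.

Consider the Banach space of continuous maps $b:\bar\Delta\to\C^{2n}$ which are holomorphic in $\Delta$. On its open subset $\mathcal U=\{b:b(\partial\Delta)\subset\pi^{-1}(W)\}$, the moments
$$
I_j(b)=\int_{\partial\Delta}F(\pi b(\tau))\,\tau^j\,d\tau,\qquad j\ge0,
$$
are holomorphic functions of $b$. The image of $\pi b_{0,\epsilon}$ is a compact part of $a_o^*(\Delta)$. So \eqref{seed} and Cauchy's theorem show that all $I_j$ vanish near $b_{0,\epsilon}$. They then vanish on its connected component in $\mathcal U$, which contains $b_{1,\epsilon}$. Letting $\epsilon\to0$, we obtain
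$$
\int_{\partial\Delta}f(a_1(\tau))\,\tau^j\,d\tau=0,\qquad j\ge0 .
$$
Thus $f$ extends along $A_1$. By density, it extends along every stationary disc.

\medskip\noindent
\emph{Step 5. Extension to $D$.} By (L1), the extensions of $f$ along the lifts define a function $\hat F$ on $D\times\PP^{n-1}$. For the family of all discs, every parameter is regular. By Lemma~\ref{single}, Steps 1--3 apply to this family with any disc in place of $A_o$. The continuation \eqref{seed} agrees with $\hat F$ on the nearby lifts, and these fill a neighborhood of any given interior point of the lift. Hence $\hat F$ is holomorphic. It is constant on the compact fibers $\PP^{n-1}$, so it is a holomorphic function on $D$.

On each disc of a fixed pencil, this function is the extension of $f$. These extensions vary continuously in $C(\bar\Delta)$. By (L3), the function is therefore continuous on $\bar D$, with boundary values $f$. \qed

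\end{document}
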